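\documentclass[aps,prl,showpacs,amssymb,amsmath,twocolumn,nofootinbib]{revtex4}
\begin{document}
\title{Minimum time uncertainty in gravitational systems with arbitrary energy spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that, when gravity is included nonperturbatively, a minimum time uncertainty exists only if the total energy is bounded. We show that this is not so if the time must be read from the system during an interval of given duration, and we find the condition that applies instead. For any spectrum, and optimizing over all states and measurements, the uncertainty vanishes below a critical duration and is positive above it. We characterize this duration exactly, and show that it lies between $2\sqrt2\,\hbar/g$ and $2\pi\hbar/g$, where $g$ is an asymptotic level spacing. We also obtain two-sided bounds on the uncertainty and its exact limit for long intervals. A Schwarzschild--anti-de Sitter black hole with equally spaced areas has a minimum time uncertainty on every interval, although its mass is unbounded.
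\end{abstract}

\pacs{04.60.Ds, 03.65.Ta, 04.70.Dy, 06.30.Ft}

\maketitle

A quantum system can serve as a clock because its state changes. The pace of the change is limited by the root-mean-square (rms) deviation of the energy, through the relation $\Delta t\,\Delta H\geq\hbar/2$ \cite{MT}. Changing fast, however, is not enough to tell the time. A superposition of two distant energy levels has a large $\Delta H$, but it recurs after a short period, and no measurement reveals how many periods have elapsed. A clock is therefore specified by two numbers: its accuracy, and the duration of the interval over which that accuracy is maintained \cite{SW}. The first calls for a wide range of energies, and the second for closely spaced levels.

Gravity affects both resources, since the energy of a clock alters the normalization of the time that it measures. Perturbative treatments of this back reaction generally point to a minimum time uncertainty \cite{Garay}. Barbero, Mena Marug\'an, and Villase\~nor studied a family of models in which the effect can be included exactly \cite{BMV}. From the Heisenberg relation they concluded that, nonperturbatively, a resolution limit exists if and only if the total energy is bounded. The analysis was later extended to gravity's rainbow \cite{GM} and to Schwarzschild--anti-de Sitter (AdS) black holes, for which arbitrarily high resolution was inferred from the unboundedness of the mass \cite{GGM}. These arguments concern the pace of the evolution. They leave open whether the corresponding resolution can be attained by reading a clock.

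Quantum estimation theory provides the tools to address this question \cite{Holevo}. The optimal clock with finitely many equally spaced levels is known \cite{BDM}. For energies confined to a range $W$, G\'orecki \emph{et al.} proved that the asymptotic limit on the error is $\pi\hbar/W$ \cite{Gorecki}. Hall and Wiseman \cite{HW} and Tsang \cite{Tsang} obtained bounds for finite intervals in terms of the mean energy or the entropy of the state. None of these bounds yields a minimum uncertainty when the spectrum is unbounded and all states are allowed. Hall and Wiseman remarked that the actual resolution should depend strongly on the detailed structure of the spectrum. We will determine this dependence for every Hamiltonian, and then apply the result to the gravitational models.

In the models of Ref.~\cite{BMV}, the system without back reaction evolves in a time $T$ with a nonnegative, unbounded Hamiltonian $H_0$. Gravity rescales the time to $t=TV(H_0/E_P)$, where $E_P$ is a constant energy and $V$ is a smooth, positive, monotonic function with $V(0)=1$. In the nonperturbative quantization, $t$ is the evolution parameter and the Hamiltonian is
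\begin{equation}\label{model}
H=E_PF(H_0/E_P),\qquad F(x)=\int_0^x\frac{dy}{V(y)} .
\end{equation}
The criterion of Ref.~\cite{BMV} is the finiteness of $F_\infty=\lim_{x\to\infty}F(x)$. Until we return to these models, $H$ may be any self-adjoint operator. We call $\Sigma$ its spectrum and set $\hbar=1$.

By a clock we understand an initial state $\rho$ together with a positive operator valued measure $M(ds)$, whose outcome $s$ is the reading. Entanglement with ancillas that do not evolve is allowed. Anything that evolves, including further copies of the system, carries energy and must be counted in $H$. With $\rho_t=e^{-iHt}\rho\,e^{iHt}$, the minimum time uncertainty on an interval of duration $\tau$ is defined by
\begin{equation}\label{def}
[\Delta t(\tau)]^2=\inf_{\rho,M}\;\sup_{0\leq t\leq\tau}\int(s-t)^2\,{\rm tr}[\rho_tM(ds)].
\end{equation}
This is a nondecreasing function of $\tau$. We do not restrict the energy of the state, nor do we ask the measurement to be unbiased or covariant. We will write $\mu$ for the energy distribution of a clock, and $\delta$ for its largest rms error on $[0,\tau]$.

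Our Fourier convention is $\tilde f(\xi)=\int e^{iE\xi}f(E)\,dE$, and $*$ denotes convolution. A function has bandwidth $\sigma$ if its transform, as a distribution, vanishes outside $[-\sigma,\sigma]$. Define the critical duration $\tau_c$ as the infimum of all $\sigma$ for which there is a \emph{bounded} real function $f$ of bandwidth $\sigma$ with
\begin{equation}\label{cert}
f'(E)\geq1\quad\text{for all }E\in\Sigma .
\end{equation}
If there is no such function, $\tau_c=\infty$. Our main result is that, for every Hamiltonian,
\begin{equation}\label{main}
\Delta t(\tau)=0\ \text{ if }\tau<\tau_c,\qquad \Delta t(\tau)>0\ \text{ if }\tau>\tau_c .
\end{equation}
One may think of $f(H)$ as a bounded substitute for the Hamiltonian. It grows at least as fast as the energy on the spectrum, and it can remain bounded by decreasing in the gaps. Its bandwidth fixes how narrow these gaps may be.

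We will derive Eq.~(\ref{main}) from an estimate of the size of the uncertainty. Let $\chi(t)=\sqrt{2/\sigma}\sin(\pi t/\sigma)$ on $[0,\sigma]$, and
\begin{equation}
k_\sigma(E)=\frac1{2\pi}\Big|\int_0^\sigma\! e^{iEt}\chi\,dt\Big|^2=\frac{4\pi\sigma\cos^2(\sigma E/2)}{(\pi^2-\sigma^2E^2)^2}.
\end{equation}
This is an even probability density with variance $\pi^2/\sigma^2$ and bandwidth $\sigma$. Its transform is the autocorrelation of $\chi$, namely $(1-x)\cos\pi x+\pi^{-1}\sin\pi x$ for $x=|\xi|/\sigma\leq1$. It is positive for $|\xi|<\sigma$ and has a Lipschitz second derivative. Set
\begin{equation}
D(\sigma)=\inf_\mu\big\|(\sqrt{\mu*k_\sigma}\,)'\big\|_2 ,
\end{equation}
where $\mu$ runs over the energy distributions of all states. Thus $4D^2$ is the least classical Fisher information of a blurred energy distribution. We claim that, for all $\sigma>\tau$,
\begin{equation}\label{size}
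D(\tau)\leq\Delta t(\tau)\leq C\,D(\sigma),
\end{equation}
with a constant $C$ that depends only on $\sigma/\tau$, and not on the Hamiltonian.

The lower bound is a finite-interval version of Stam's inequality between variance and Fisher information \cite{Stam}. As in Ref.~\cite{Gorecki}, we multiply the evolving state by the square root of a weight in time. Readings outside $[0,\tau]$ can be moved to the nearest endpoint without increasing the error. Purifying the state and using Naimark's theorem \cite{Holevo}, we can then write the rms error as $\|(t-S)J\psi_t\|$. Here $\psi_t=e^{-iHt}\psi$, $J$ is an isometry, and $S$ is bounded and self-adjoint. With $\sigma=\tau$ in $\chi$, let
\begin{equation}
\Phi(E)=\frac1{\sqrt{2\pi}}\int_0^\tau e^{iEt}\chi(t)\,J\psi_t\,dt .
\end{equation}
By the spectral theorem, $\|\Phi\|^2=p$, where $p=\mu*k_\tau$. Averaging the square error with the weight $\chi^2$ and using Plancherel's theorem gives $\delta^2\geq\int\|\Phi'-iS\Phi\|^2dE$. Since $S$ is self-adjoint, $p'=2\,{\rm Re}\langle\Phi,\Phi'-iS\Phi\rangle$. Also, $p$ is analytic, so its zeros are isolated. Two applications of the Schwarz inequality then yield
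\begin{equation}\label{low}
\delta\geq\|(\sqrt p\,)'\|_2\geq\tfrac12\|p'\|_1 ,
\end{equation}
which proves the first half of Eq.~(\ref{size}).

For the second half we must construct a measurement. Suppose that $\mu$ is the energy distribution of a state, and that $\tilde\mu$ coincides on $[-\tau,\tau]$ with the transform of $u^2+r$. Here $u$ and $r$ are real, $u$ and $u'$ are square integrable, and $r$ is integrable. Then
\begin{equation}\label{up}
\Delta t(\tau)\leq\|u'\|_2+\tau\sqrt{2\|r\|_1}.
\end{equation}
To see this, we use the familiar fact that families of vectors with equal scalar products are related by an isometry \cite{CJW}. Let $\psi$ be a purification of the state, and let $r_\pm$ be the positive and negative parts of $r$. The families
\begin{equation}
\psi_t\oplus e^{-iEt}\sqrt{r_-},\qquad e^{-iEt}u\oplus e^{-iEt}\sqrt{r_+},
\end{equation}
with $0\leq t\leq\tau$, have the same scalar products. Hence an isometry $\mathcal U$ maps the first to the second. We extend $\mathcal U$ to the whole space by adding, if necessary, a third summand to its target.

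The measurement consists in applying $\mathcal U$ to $\psi_t\oplus0$ and measuring an operator $S$. On the first summand, $S$ is $i\partial_E$ with its values clipped to $[0,\tau]$. On the others it is zero. For $u_t=e^{-iEt}u\oplus0$ we have
\[
\|(S-t)u_t\|\leq\|(i\partial_E-t)e^{-iEt}u\|_2=\|u'\|_2 .
\]
The vector $\mathcal U(\psi_t\oplus0)$ differs in norm from $u_t$ by at most $\|r_+\|_1^{1/2}+\|r_-\|_1^{1/2}\leq\sqrt{2\|r\|_1}$. Since $\|S-t\|\leq\tau$, Eq.~(\ref{up}) follows.

We now choose $u$ and $r$ for a given state. Take units in which $\sigma=1>\tau$, and write $k=k_1$, $p=\mu*k$, and $d=\|(\sqrt p\,)'\|_2$. Fix a function $\phi$ whose transform is real, even, smooth, supported inside $(-1,1)$, and equal to one on $[-\tau,\tau]$. We also need the probability density $w=(2/\pi)(1+E^2)^{-2}$, for which $|w'|\leq2w$ and $\tilde w=(1+|\xi|)e^{-|\xi|}$. Define a real function $\nu$ by
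\begin{equation}
\tilde\nu(\xi)=\frac i\xi\left[\frac{\tilde\phi(\xi)}{\tilde k(\xi)}-\tilde w(\xi)\right].
\end{equation}
The bracket vanishes at $\xi=0$, has a Lipschitz second derivative, and decays exponentially with its derivatives. Therefore $\tilde\nu$ and $\xi\tilde\nu$ are square integrable, together with their first two derivatives. This means that $c_0^2=\int\nu^2/w$ and $c_1^2=\int\nu'^2/w$ are finite. With $P=p*w>0$, a Fourier transformation shows that $\mu*\phi=P+p'*\nu$. So the functions
\begin{equation}
v=\frac{p'*\nu}{2\sqrt P},\qquad u=\sqrt P+v
\end{equation}
satisfy $u^2-v^2=\mu*\phi$, and we can use Eq.~(\ref{up}) with $r=-v^2$.

The Schwarz inequality gives, pointwise,
\begin{equation}
(p'*\nu)^2\leq P\left[\frac{p'^2}{p}*\frac{\nu^2}{w}\right].
\end{equation}
Dividing by $4P$ and integrating, we get $\|v\|_2\leq c_0d$. The same inequality with $w$ in place of $\nu$ gives $\|(\sqrt P\,)'\|_2\leq d$. Finally, $v'=(p'*\nu')/(2\sqrt P)-vP'/(2P)$ and $|P'|\leq2P$, so that $\|v'\|_2\leq(c_1+c_0)d$. Altogether,
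\begin{equation}\label{upd}
\Delta t(\tau)\leq\big[1+(1+\sqrt2)c_0+c_1\big]\,d ,
\end{equation}
which completes the proof of Eq.~(\ref{size}). Note that the argument works equally well with $k*w$ in place of $k$, because its transform has the same support, positivity, and smoothness.

We can now prove the criterion (\ref{main}). Let $f$ be bounded, with bandwidth $\sigma<\tau$. Multiplying $1/\tilde k_\tau$ by a smooth cutoff, we obtain the transform of an integrable function $\kappa$ such that $f=f*\kappa*k_\tau$. Then $\int f'd\mu=-\int(f*\kappa)\,p'\,dE$, with $p=\mu*k_\tau$. By Eq.~(\ref{low}), every clock satisfies
\begin{equation}\label{test}
\Big|\int f'\,d\mu\Big|\leq2\|\kappa\|_1\|f\|_\infty\,\delta ,
\end{equation}
where $\|\kappa\|_1$ depends only on $\sigma/\tau$. If $\tau>\tau_c$, we can choose $f$ so that Eq.~(\ref{cert}) holds. The left-hand side is then at least one for every state, and $\Delta t(\tau)>0$.

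For the converse we use a convexity argument of the kind introduced by Day for invariant means \cite{Day}. Let $\tau<\sigma<\tau_c$. The functions $p'=\mu*k_\sigma'$ form a convex subset of $L^1$. If this set stayed at a positive distance from zero, the Hahn-Banach theorem would provide a bounded real function $z$ with $-\int zp'\geq1$ for all states. The bounded function $f=z*k_\sigma$, of bandwidth $\sigma$, would then satisfy $\int f'd\mu\geq1$ for all states. Concentrating $\mu$ near any point of $\Sigma$, we would obtain Eq.~(\ref{cert}), contrary to $\sigma<\tau_c$. Hence there are states with $\|p'\|_1$ as small as desired. In units with $\sigma=1$, they satisfy
\begin{equation}
4\|(\sqrt P\,)'\|_2^2=\int\frac{P'^2}{P}\leq2\|P'\|_1\leq2\|p'\|_1 .
\end{equation}
Equation (\ref{upd}) for the kernel $k*w$ now gives $\Delta t(\tau)=0$, as claimed.

The critical duration can be estimated directly from the gaps of the spectrum. Call an interval $\epsilon$-filled if each of its closed subintervals of length $\epsilon$ meets $\Sigma$. Let $g$ be the infimum of all $\epsilon$ for which there are arbitrarily long $\epsilon$-filled intervals, with $g=\infty$ if there is no such $\epsilon$. Then
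\begin{equation}\label{gap}
\frac{2\sqrt2}{g}\leq\tau_c\leq\frac{2\pi}{g}.
\end{equation}
In particular, \emph{there is a minimum time uncertainty on every interval if and only if $g=\infty$, and on none if and only if $g=0$}. A bounded spectrum has $g=\infty$, but so do many unbounded ones.

The upper bound rests on test functions similar to those of Ingham \cite{Ingham}. Take $0<g'<g$ and $\sigma>2\pi/g'$. There is a smooth function $\theta$, supported inside $(0,\sigma)$, with $\|\theta\|_2=1$ and $b=\|\theta'\|_2<g'/2$, because the infimum of $b$ is $\pi/\sigma$. The Schwartz function $(E^2-b^2)|\int e^{iEt}\theta\,dt|^2$ has bandwidth $\sigma$ and zero integral. For $|E|\geq b$ it is nonnegative, with isolated zeros. Average it over translations smaller than $g'/2-b$ and take a primitive. The result is a Schwartz function $h$, of bandwidth $\sigma$, with $h'>0$ for $|E|\geq g'/2$.

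Since $g'<g$, there is a length $\lambda$ such that every interval $[2j\lambda,(2j+1)\lambda]$, with $j$ an integer, contains a closed subinterval of length $g'$ free of spectrum. Let $e_j$ be its center. The function
\begin{equation}\label{sum}
f(E)=\sum_jh(E-e_j)
\end{equation}
is bounded and has bandwidth $\sigma$. At any $E\in\Sigma$ all the terms of $f'$ are positive, and one of them has $g'/2\leq|E-e_j|\leq2\lambda$. So $f'$ has a positive lower bound on $\Sigma$, and $\tau_c\leq\sigma$. Letting $g'\to g$ and $\sigma\to2\pi/g$ proves the upper bound.

For the lower bound we recall the M. Riesz interpolation formula \cite{Boas}. It expresses the derivative of a bounded function of bandwidth $\sigma$ as a series of translates of the function, with coefficients whose moduli add up to $\sigma$. In particular, any uniformly bounded sequence of such functions has a subsequence that converges locally uniformly with all derivatives. Let $f$ be bounded, of bandwidth $\sigma$, and satisfy Eq.~(\ref{cert}), and take $g'>g$. Translating longer and longer $g'$-filled intervals to the origin and passing to a limit, we may assume that $y=f'-1$ is nonnegative somewhere in every closed interval of length $g'$. On a component $(x_1,x_2)$ of the set $y<0$, integration by parts gives
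\begin{eqnarray}
\int_{x_1}^{x_2}y_-\,dE&=&\frac12\int_{x_1}^{x_2}(E-x_1)(x_2-E)\,y''\,dE\nonumber\\
&\leq&\frac{g'^2}{8}\int_{x_1}^{x_2}(y'')_+\,dE .
\end{eqnarray}
Let $\mathcal M$ denote the upper limit of averages over $[-R,R]$ as $R\to\infty$. Since $f$ and $y'$ are bounded, the averages of $y$ and $y''$ tend to $-1$ and $0$. Thus $\mathcal M|y|=2\mathcal My_--1$ and $\mathcal M|y''|=2\mathcal M(y'')_+$. The Riesz formula gives $\mathcal M|y''|\leq\sigma^2\mathcal M|y|$. Summing over components, we arrive at
\begin{equation}
1\leq\mathcal My_-\leq\frac{g'^2\sigma^2}{16}\,(2\mathcal My_--1).
\end{equation}
This requires $g'^2\sigma^2>8$, and Eq.~(\ref{gap}) is proved.

The upper bound is attained by regular spectra. If $\Sigma$ consists of levels $E_n\to\infty$ whose spacing has a limit in $[0,\infty]$, that limit is $g$, and
\begin{equation}\label{reg}
\tau_c=2\pi/g .
\end{equation}
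Only the case $0<g<\infty$ needs an argument. A limit of translates of any $f$ allowed in Eq.~(\ref{cert}) has $f'\geq1$ on the whole lattice $g\mathbb Z$. A subsequence of the averages $N^{-1}\sum_{j=1}^Nf(E+jg)$ converges to a function of period $g$ whose derivative at the origin is at least one. This function is not constant, so its bandwidth is at least $2\pi/g$.

For general spectra, $\tau_c$ is not determined by the mean density of levels. The levels $\{2n,\,2n+1-\epsilon\}$, $n\geq0$, give $\tau_c=2\pi$ when $\epsilon=0$. For any $0<\epsilon<1$ they give $\tau_c=\pi$. Indeed, the even levels alone imply $\tau_c\geq\pi$, while a multiple of $\sin\pi[E-(1-\epsilon)/2]$ satisfies Eq.~(\ref{cert}). Since $g=1+\epsilon$ here, the constant $2\sqrt2$ in Eq.~(\ref{gap}) cannot be raised above $\pi$. We do not know its optimal value.

For long intervals the uncertainty can be computed exactly. Let $L$ be the supremum of the lengths $\lambda$ such that, for every $\epsilon>0$, there is an $\epsilon$-filled interval of length $\lambda$. This interval may move to higher energies as $\epsilon$ decreases. Then
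\begin{equation}\label{long}
\lim_{\tau\to\infty}\Delta t(\tau)=\frac{\pi}{L},
\end{equation}
the values $L=0$ and $L=\infty$ included.

To bound $\Delta t$ from above, take an $\epsilon$-filled interval of length $\lambda<L$. Let $u$ be the normalized half sine wave on it, so that $\|u'\|_2=\pi/\lambda$. Divide the interval into cells of length between $\epsilon$ and $2\epsilon$. Each cell meets $\Sigma$, so there is a state with energies within $\epsilon$ of it. Mixing these states, we obtain a distribution $\mu$ that arises from $u^2$ by displacements of at most $3\epsilon$. Take a real Schwartz function $\phi$ with $\tilde\phi=1$ on $[-\tau,\tau]$. Then $r=(\mu-u^2)*\phi$ satisfies $\|r\|_1\leq3\epsilon\|\phi'\|_1$. Letting $\epsilon\to0$ in Eq.~(\ref{up}) shows that $\Delta t(\tau)\leq\pi/L$ for all $\tau$.

For the opposite inequality, consider a function $0\leq\zeta\leq1$ with $|\zeta'|\leq1/\epsilon'$, such that the components of the set $\zeta>0$ have length at most $\lambda$. Let $m$ be the probability that $p=\mu*k_\tau$ assigns to the set $\zeta<1$. On each component, Wirtinger's inequality bounds the norm of $(\zeta\sqrt p\,)'$ from below by $\pi/\lambda$ times that of $\zeta\sqrt p$. Together with Eq.~(\ref{low}), this gives
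\begin{equation}\label{cut}
\delta\geq\frac\pi\lambda\sqrt{1-m}-\frac{\sqrt m}{\epsilon'} .
\end{equation}
If $\lambda>L$, there is an $\epsilon'>0$ such that every interval of length $\lambda$ contains a point at distance at least $2\epsilon'$ from $\Sigma$. Choose $\zeta$ equal to one within $\epsilon'$ of $\Sigma$ and to zero from $2\epsilon'$ on. Chebyshev's inequality for $k_\tau$ gives $m\leq\pi^2/(\tau\epsilon')^2$ for all states. The limit $\tau\to\infty$ then proves Eq.~(\ref{long}).

Let us return to the models (\ref{model}), restoring $\hbar$. If the spectrum of $H_0$ is the whole half line, then $L=E_PF_\infty$, and $\tau_c$ is zero or infinite according as $F_\infty$ is finite or not. In this case the criterion of Ref.~\cite{BMV} does hold for the reading of a clock. The limit for long intervals is $\pi\hbar/(E_PF_\infty)$, in agreement with Ref.~\cite{Gorecki}. Einstein-Rosen waves have $E_PF_\infty=1/(4G_3)$, with $G_3$ the three-dimensional Newton constant \cite{BMV,AP}. Their limit is thus $4\pi\hbar G_3$, to be compared with the bound $2\hbar G_3$ of Ref.~\cite{BMV}.

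The situation is different for discrete spectra, which the hypotheses of that work also allow. Suppose that $H_0$ has levels $n\hbar\omega$ and that $F_\infty=\infty$. The spacing of the physical levels tends to $\hbar\omega/V_\infty$, where $V_\infty$ is the limit of $V$ at infinity. By Eq.~(\ref{reg}),
\begin{equation}
\tau_c=2\pi V_\infty/\omega .
\end{equation}
The energy is unbounded in all these models, but they display three behaviors. If $V_\infty=\infty$, gravity compresses the levels and removes the resolution limit altogether. If $0<V_\infty<\infty$, the limit appears only beyond a critical duration. If $V_\infty=0$, it is present on every interval.

Black holes provide a four-dimensional example in which the back reaction creates the limit. For a Schwarzschild-AdS black hole of horizon area $A$ and AdS radius $\ell$, the mass has the form (\ref{model}) with \cite{GGM}
\begin{equation}
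H_0=\frac1G\sqrt{\frac A{16\pi}},\qquad E_P=\frac{\ell}{2G},\qquad F(x)=x+x^3 .
\end{equation}
Assume the equally spaced area spectrum $A=an$ of Bekenstein and Mukhanov \cite{BM}. The spacing of $H_0$ tends to zero, so there is no resolution limit without a cosmological constant. The physical levels, in contrast, are $E_n=\mathcal E(n)$, where
\begin{equation}
\mathcal E(x)=\beta x^{3/2}+\frac1G\sqrt{\frac{ax}{16\pi}},\qquad\beta=\frac{(a/4\pi)^{3/2}}{2G\ell^2}.
\end{equation}
Their spacing diverges, and hence $\Delta t(\tau)>0$ for every $\tau>0$. In fact, as $\tau\to0$ with the other parameters fixed,
\begin{equation}\label{cubic}
\Delta t(\tau)\simeq\frac{\pi\hbar}{W}\simeq\frac{27}{2^{14}\pi^5}\,\frac{a^3\,\tau^3}{\hbar^2G^2\ell^4},
\end{equation}
where $\simeq$ means that the ratio tends to one. Here $W=\mathcal E(N)$, and $N$ is the large solution of $\mathcal E'(N)=2\pi\hbar/\tau$. The black hole thus behaves as if its spectrum ended at the energy where the level spacing reaches $2\pi\hbar/\tau$.

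To prove Eq.~(\ref{cubic}), set again $\hbar=1$. As $\tau\to0$ we have $N\to\infty$, $W\simeq(4\pi/3\tau)^3/\beta^2$, and $W\tau\simeq4\pi N/3$. The formula for $W$ gives the second relation in Eq.~(\ref{cubic}). Moreover, $\mathcal E(Ny)/W\to y^{3/2}$ with all derivatives on compact subsets of $y>0$, and $\mathcal E$ is convex for large arguments.

Fix $\eta>0$. For small $\tau$, all the spacings above the energy $E_*=(1+\eta)W$ exceed $g'=(1+\eta)^{1/4}\,2\pi/\tau$. Use the function (\ref{sum}), with $2\pi/g'<\sigma<\tau$ and one center $e_j=E_j+g'/2$ for each level $E_j\geq E_*$. Its derivative is nonnegative on $\Sigma$ and at least $h'(-g'/2)$ on these levels. Equation (\ref{test}) then gives
\begin{equation}\label{tail}
\mu\big([E_*,\infty)\big)\leq C'\,\delta/\tau ,
\end{equation}
where, by scaling, $C'$ depends only on $g'\tau$. For any clock with $\delta\leq2\pi/W$ this probability is $O(1/N)$. By Chebyshev's inequality, so is the probability that $p$ assigns to the complement of $[-\eta W,(1+2\eta)W]$. Now apply Eq.~(\ref{cut}), with $\zeta=1$ on this interval, $\epsilon'=\eta W$, and $\lambda=(1+5\eta)W$. Since $\eta$ is arbitrary, $\liminf W\Delta t\geq\pi$.

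Conversely, take a real smooth function $u_1$, supported inside $(0,1)$, with $\|u_1\|_2=1$ and $\|u_1'\|_2$ close to $\pi$. Put $u(E)=u_1(E/W)/\sqrt W$, and let $\mu$ give the weight $\mathcal E'(n)u(E_n)^2$ to the level $E_n$. By Poisson summation,
\begin{equation}
\tilde\mu(\xi)=\sum_{j\in\mathbb Z}\int\mathcal E'(x)\,u(\mathcal E(x))^2\,e^{i[\xi\mathcal E(x)+2\pi jx]}\,dx .
\end{equation}
The term $j=0$ is the transform of $u^2$. On the support of the integrand, $y=x/N$ stays in a compact subset of $(0,1)$. Hence there is an $\eta_1>0$ such that $|\xi\mathcal E'|\leq2\pi(1-\eta_1)$ there, for $|\xi|\leq(1+\eta_1)\tau$ and small $\tau$.

In the variable $y$, the amplitude has uniformly bounded derivatives. For $j\neq0$, the phase is $N$ times a function whose first derivative has modulus at least $2\pi\eta_1|j|$ and whose higher derivatives are bounded. Five integrations by parts show that these terms add up to $O(N^{-5})$. After applying $\tau\partial_\xi$, they add up to $O(N^{-4})$. Take $r=(\mu-u^2)*\phi$, with $\tilde\phi$ a smooth even cutoff equal to one on $[-\tau,\tau]$ and supported in $|\xi|\leq(1+\eta_1)\tau$. In units with $\tau=1$, the norm $\|r\|_1$ is at most a constant times $\|\tilde r\|_2+\|\tilde r'\|_2$, so it is $O(N^{-4})$. The total weight of $\mu$ is $1+O(N^{-5})$, and we divide $\mu$, $u^2$, and $r$ by it. Equation (\ref{up}) then gives $W\Delta t\leq\|u_1'\|_2+O(1/N)$, which finishes the proof.

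We have shown that the nonperturbative time resolution is governed by the gaps of the physical spectrum as well as by its extent. Bounded energy is sufficient for a minimum time uncertainty, but it is not necessary. Equation (\ref{main}) decides the question for every spectrum and every duration except $\tau=\tau_c$, about which we make no claim. The Heisenberg relation used in Refs.~\cite{BMV,GGM} remains valid as a statement about the pace of the evolution. What fails in general is the inference that an unbounded $\Delta H$ allows one to read the time with arbitrary accuracy.

Two comments on the scope of these results are in order. First, we have treated the physical time as the evolution parameter. Our results apply equally to the background time $T$, with $H_0$ in place of $H$. They do not address the additional fluctuations of the operator $TV(H_0/E_P)$, which are responsible for the perturbative uncertainty found in Ref.~\cite{BMV}.

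Second, the black hole example depends on the assumed area spectrum and on the absence of other degrees of freedom that could serve as a clock. Since $dH/dA$ grows as $\sqrt A$, area gaps that decrease faster than $A^{-1/2}$ give $g=0$, and the conclusion of Ref.~\cite{GGM} then holds on every interval. With equally spaced areas, on the other hand, all the mass gaps are at least $g_0=\sqrt3\,a/(8\pi G\ell)$. Equation (\ref{tail}), applied to the whole spectrum, then shows that $\Delta t(\tau)$ is at least a universal constant times $\hbar/g_0$ for $\tau\geq4\pi\hbar/g_0$. When $a$ is of the order of the Planck area, this bound is of the order of the AdS radius. Area spectra that differ only at the Planck scale can therefore lead to macroscopically different limits on the resolution of time.

\end{document}
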